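# Cross-validation for Matérn fields on a fixed domain: limit laws and a blessing of dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-sample behavior of leave-one-out cross-validation for the covariance parameters of a Matérn Gaussian field observed at $n$ quasi-uniform sites in a bounded convex subset of $\mathbb R^d$. The least-squares and the logarithmic criteria are both covered, with all parameters unknown. The smoothness is recovered at the rate $n^{-1/2}$ in every dimension. For $d\ge5$ the range is recovered at the rate $n^{-(d-4)/(2d)}$, which tends to the parametric one as $d$ increases. No estimator improves on these rates, and for $d\ne4$ the limit laws are normal, with a covariance that can be estimated from the data. In dimension four, distinct ranges give mutually singular laws, yet cross-validation is inconsistent for the range: its estimate behaves like a censored normal variable whose variance does not vanish.

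## 1 Introduction

Kriging depends on the choice of a covariance function. This is usually taken from the Matérn family, whose parameters control the amplitude, the range and the smoothness of the field (Stein, 1999). Besides maximum likelihood, the standard way of fitting them is leave-one-out cross-validation (CV), in its least-squares or its logarithmic form (Dubrule, 1983; Rasmussen and Williams, 2006, Chapter 5). If the sampling region expands with the sample size, least-squares CV is consistent and asymptotically normal (Bachoc, 2014). In many applications, however, the region stays fixed and the sites become dense.

What can be learned on a fixed domain depends on the dimension. Zhang (2004) showed that the range cannot be estimated consistently for $d\le3$, and Anderes (2010) that it can for $d\ge5$. For $d=4$, distinct ranges give mutually singular laws. This was proved by Bolin and Kirchner (2023) for Whittle–Matérn fields with boundary conditions, and by Pillai (2026) for stationary fields. The smoothness has been estimated by quadratic variations (Loh et al., 2021), and by maximum likelihood on tori and closed manifolds (Chen et al., 2021; Korte-Stapff et al., 2025; Petit, 2025). Likelihood inference is also the subject of the recent preprints of Simas and Wallin (2026) and Qaqish et al. (2026).

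Much less is known about CV. Stein (1990) studied generalized CV for a Brownian motion observed with noise. The closest work to ours is that of Bachoc et al. (2017), who proved asymptotic normality of a logarithmic CV estimate of the microergodic parameter for the exponential covariance on an interval, that is, for $d=1$ and known smoothness $1/2$. Naslidnyk et al. (2023) treated the scale parameter of the Brownian kernel. For the smoothness, Karvonen (2023) showed that logarithmic CV with a fixed scale cannot asymptotically undershoot the truth by more than $d/2$, and remarked that this is unlikely to be sharp. To our knowledge, no fixed-domain rate or limit law has been available for a cross-validated Matérn smoothness or range, in any dimension.

We obtain these by adapting the approach of Chacón et al. (2026) to bandwidth selection for spherical densities, which in turn builds on Hall and Marron (1987) and Scott and Terrell (1987). Once a part of the CV criterion that is free of the tuning parameter has been discarded, the fluctuation that remains is of second order. Comparing its derivative with the curvature of the expected criterion gives the error of the selector, and this error decreases with the dimension. We show that the same mechanism operates in kriging. Specifically: (*i*) we prove that the expected criterion separates the true parameter from all others, without using any explicit inverse of the covariance matrix; (*ii*) we prove consistency of the global minimizers of both criteria; (*iii*) we find their exact rates and limit laws in every dimension, including the failure for the range at $d=4$; and (*iv*) we show that the rates are optimal and justify confidence regions.

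Section 2 presents the model and the criteria, and studies their expectations. Section 3 gives consistency, rates and limit laws, and compares CV with other estimators. Section 4 discusses the scope of the results. All proofs are in the Supplementary Material (SM) that follows the references.

## 2 Preliminaries

### 2.1 The Matérn model

Let $Z$ be a centered Gaussian field on $\mathbb R^d$, $d\ge1$, with
$$\operatorname{Cov}\{Z(x),Z(x')\}=\int_{\mathbb R^d}e^{\mathrm i\omega^\top(x-x')}\frac{\tau}{(a+|\omega|^2)^{s}}\,d\omega,\qquad s:=\nu+d/2 .$$
Here $\tau>0$ is the amplitude, $\nu>0$ the smoothness and $a^{-1/2}$ the range. We observe $z=(Z(x_1),\dots,Z(x_n))^\top$ at sites that may depend on $n$. Put $\delta:=n^{-1/d}$. The following assumptions are in force throughout.

**A1.** The sites lie in a compact convex set $\Omega$ with nonempty interior. For fixed $c_0,C_0>0$, any two sites are at least $c_0\delta$ apart, and every point of $\Omega$ is within $C_0\delta$ of a site.

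**A2.** The pair $(\nu,a)$ is searched over $[\nu_-,\nu_+]\times[a_-,a_+]\subset(0,\infty)^2$, and $\tau$ over $(0,\infty)$. The true value $(\tau_0,\nu_0,a_0)$ is interior.

We may suppose that $0$ is interior to $\Omega$. The letters $c,C,\gamma$ denote positive constants that do not depend on $n$ or on the candidate parameter, and $n$ is always large enough. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ are the Frobenius norm and inner product, and $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values. A subscript $0$ indicates evaluation at the true parameter.

It is convenient to measure distances in units of $\delta$. Define
$$y_j:=x_j/\delta,\qquad \kappa:=a\delta^2,\qquad \eta:=(\nu,\kappa),\qquad q(w):=\kappa+|w|^2,\qquad f:=q^{-s}.$$
For an even real function $g$, let $G[g]$ be the matrix with entries $\int e^{\mathrm iw^\top(y_j-y_k)}g(w)\,dw$, and put $K:=G[f]$. The covariance matrix of $z$ is then $\tau\delta^{2\nu}K$. We replace the amplitude by
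$$b:=\log\frac{\tau\delta^{2\nu}}{\tau_0\delta^{2\nu_0}}=\log\frac{\tau}{\tau_0}-\frac2d(\nu-\nu_0)\log n .$$

### 2.2 Leave-one-out criteria

Let $r_i$ be the error made in kriging $Z(x_i)$ from the other observations under $(\tau,\nu,a)$, and let $\varsigma_i^2$ be its nominal variance. The least-squares and logarithmic criteria are
$$\mathrm{LS}(\nu,a):=\sum_{i=1}^nr_i^2,\qquad \mathrm{LP}(\tau,\nu,a):=\sum_{i=1}^n\Big(\frac{r_i^2}{\varsigma_i^2}+\log\varsigma_i^2\Big).$$
A hat denotes any measurable global minimizer.

Let $D$ be the diagonal matrix with entries $D_i:=1/(K^{-1})_{ii}$. Then $(r_i)=DK^{-1}z$ and $\varsigma_i^2=\tau\delta^{2\nu}D_i$ (Dubrule, 1983). By Lemma B.2 in the SM,
$$\|K^{-1}\|\le C,\qquad c\le D_i\le C.\tag{1}$$
Write $z=(\tau_0\delta^{2\nu_0}K_0)^{1/2}\xi$ with $\xi\sim\mathcal N(0,I)$. Up to a constant factor or an additive constant, both criteria equal
$$F(\theta):=|Y^\top\xi|^2+\log\det\Gamma,\qquad Y:=R\,\Gamma^{-1/2},\qquad R:=K_0^{1/2}K^{-1}D .$$
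For LS we take $\theta=\eta$ and $\Gamma=I$. For LP we take $\theta=(b,\eta)$ and $\Gamma=e^bD$.

### 2.3 The expected criterion

Let $\Delta:=R-R_0$. The identity
$$R_0^\top R=D_0K^{-1}D\tag{2}$$
shows that the diagonal of $R_0^\top R$ is $D_0$ for every $\eta$. Hence each column of $\Delta$ is orthogonal to the corresponding column of $R_0$. Discarding $F(\theta_0)$, which does not affect the minimizer, we obtain
$$F(\theta)-F(\theta_0)=M(\theta)+U(\theta)-U(\theta_0),\tag{3}$$
where
$$M:=\|\Delta\Gamma^{-1/2}\|_F^2+P,\qquad U:=\xi^\top A\xi-\operatorname{tr}A,\qquad A:=YY^\top.$$
Here $P:=0$ for LS, and $P:=\sum_i\phi(\Gamma_i/\Gamma_{0i})$ for LP, with $\phi(t):=1/t-1+\log t\ge0$.

The centered quadratic form $U$ plays the role of the degenerate $U$-statistic in density estimation. The mean $M$ vanishes at $\theta_0$, and the next result controls its growth.

**Theorem 2.1.** *There is $c_*>0$ such that the following hold for every $\eta$.*

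*(a) At least $n/2$ indices satisfy $|D_i-D_{0i}|\le C(|\eta-\eta_0|+1/n)$.*

*(b) If $|\eta-\eta_0|\ge1/n$, then at least $c_*n$ singular values of $\Delta$ are at least $c_*|\eta-\eta_0|$.*

It follows that $M(\theta)$ is at least of order $n|\theta-\theta_0|^2$ for bounded $b$; see (6) in the SM. This suggests that $\kappa$ is located to within $n^{-1/2}$. Since $\kappa$ ranges over an interval of length of order $n^{-2/d}$, this is informative precisely when $d>4$.

## 3 Cross-validation selectors

### 3.1 Consistency

When the candidate is much rougher than the truth, a few directions may dominate $Y$, and then $F$ need not concentrate around its mean. By (2), removing $k$ such directions costs only $O(k)$.

**Lemma 3.1.** *Let $\Theta'$ be a box of parameter values, on which $|b|$ is bounded by a fixed constant in the case of LP. Let $0\le k\le c_*n/2$ and $m:=1+\sup_{\Theta'}\sigma_{k+1}(Y)$. With probability at least $1-Cn^{-2}$,*
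$$F(\theta)-F(\theta_0)\ge cn|\theta-\theta_0|^2-C(k+m^2\log n)\qquad\text{for all }\theta\in\Theta'.$$

Two applications of the lemma localize the global minimizers.

**Theorem 3.1.** *For either criterion, $|\hat\theta-\theta_0|\le C(\log n/n)^{1/2}$ with probability at least $1-Cn^{-2}$. In particular, $\hat\nu\to\nu_0$ almost surely for every $d$, and $\hat a\to a_0$ almost surely for $d\ge5$.*

The argument also covers the procedure studied by Karvonen (2023), in which only the smoothness is fitted. For Matérn data it closes the gap of $d/2$ in his bound.

**Corollary 3.1.** *Let $\tau(\cdot)$ and $a(\cdot)$ be arbitrary positive continuous functions, and let $\tilde\nu$ minimize $\mathrm{LP}(\tau(\nu),\nu,a(\nu))$ over $[\nu_-,\nu_+]$. Then $\tilde\nu-\nu_0=O(1/\log n)$ almost surely.*

### 3.2 Convergence rate

Let $u$ be the vector of local coordinates
$$u_b:=\sqrt n\,b\ \ \text{(LP only)},\qquad u_\nu:=\sqrt n(\nu-\nu_0),\qquad u_a:=n^{\max(d-4,0)/(2d)}(a-a_0).$$
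We call all of them *active*, except $u_a$ when $d\le3$, and write $\bar u$ for the active part of $u$. Let $\mathcal U$ be the box on which $a\in[a_-,a_+]$ and all coordinates are at most $C_\star\sqrt{\log n}$ in absolute value. By Theorem 3.1, the constant $C_\star$ can be chosen so that $\mathbb P(\hat u\in\mathcal U)\to1$.

Taking derivatives in the active coordinates at $u=0$, define
$$S:=-\tfrac12\nabla F,\qquad H:=\tfrac12\mathbb E\nabla^2F,\qquad J:=\operatorname{Var}(S),\qquad V_n:=H^{-1}JH^{-1}.$$
By (3), these matrices have the explicit entries
$$H_{jk}=\operatorname{tr}(\Gamma_0^{-1}\partial_jR^\top\partial_kR)+\tfrac12\operatorname{tr}(\Gamma_0^{-2}\partial_j\Gamma\,\partial_k\Gamma),\qquad J_{jk}=\tfrac12\operatorname{tr}(\partial_jA\,\partial_kA).\tag{4}$$

**Lemma 3.2.** *Uniformly on $\mathcal U$, we have $F(\theta)-F(\theta_0)=\bar u^\top H\bar u-2S^\top\bar u+o_{\mathbb P}(1)$.*

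**Lemma 3.3.** *The eigenvalues of $H$ and $J$ lie in $[c,C]$, and $J^{-1/2}S\xrightarrow{d}\mathcal N(0,I)$.*

The delicate case is $d\le4$, where the expansion has to hold over the whole interval $[a_-,a_+]$. It rests on Lemma B.4, which shows that leave-one-out residuals respond weakly to low frequencies, even when the sites near the boundary are included. We can now state the main result.

**Theorem 3.2.** *For either criterion, put $\zeta:=H^{-1}S$. The eigenvalues of $V_n$ lie in $[c,C]$, and $V_n^{-1/2}\zeta\xrightarrow{d}\mathcal N(0,I)$. Moreover:*

*(a) If $d\ne4$, the active part of $\hat u$ equals $\zeta+o_{\mathbb P}(1)$. Thus*
$$\sqrt n(\hat\nu-\nu_0)\qquad\text{and, for }d\ge5,\qquad n^{(d-4)/(2d)}(\hat a-a_0)$$
*are jointly asymptotically normal and nondegenerate, together with $\sqrt n\,\hat b$ in the case of LP.*

*(b) If $d=4$, then $\hat u=O_{\mathbb P}(1)$ and*
$$\hat a=\min\{a_+,\max\{a_-,\,a_0+\zeta_a\}\}+o_{\mathbb P}(1).$$
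*In particular, $\hat\nu$ is $\sqrt n$-consistent, while $\hat a$ does not converge to $a_0$ in probability along any subsequence.*

For $d\le3$, the inconsistent estimation of the range has no first-order effect on $\hat\nu$. The LP amplitude converges at the rate $n^{-1/2}\log n$, since $\log(\hat\tau/\tau_0)=\hat b+(2/d)(\hat\nu-\nu_0)\log n$.

**Corollary 3.2.** *Let $\hat V_n$ be the matrix $V_n$ computed as if the CV estimate were the true parameter. Then $\hat V_n-V_n\to0$ in probability. Hence, for $d\ne4$, Wald regions based on $\hat V_n$ for the active parameters have asymptotically exact coverage.*

### 3.3 Comparison with other estimators

The rates in Theorem 3.2 are the best possible.

**Proposition 3.1.** *There is a sequence of parameter values tending to $(\tau_0,\nu_0,a_0)$ with the following property. Under this value or under the true one, any estimator of $\nu$ errs by at least $cn^{-1/2}$ with probability at least $1/4$. For $d\ge5$, the same statement holds for $a$, with the error $cn^{-(d-4)/(2d)}$.*

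The exponent $(d-4)/(2d)$ increases to $1/2$, as does the exponent $d/(2d+8)$ that Chacón et al. (2026) found for the bandwidth. The results are summarized below.

| | $d\le3$ | $d=4$ | $d\ge5$ |
|---|---|---|---|
| CV smoothness | $n^{-1/2}$, optimal | $n^{-1/2}$, optimal | $n^{-1/2}$, optimal |
| CV range | no estimator is consistent | inconsistent | $n^{-(d-4)/(2d)}$, optimal |

Dimension four is therefore the only one in which the law of the field determines the range and CV fails to find it. Informally, the information about $a$ is then spread evenly over about $\log n$ octaves of frequency, and leave-one-out residuals use only the highest few.

## 4 Discussion

For quasi-uniform designs, we have found the rates of both leave-one-out criteria for all the Matérn parameters and all dimensions, together with their limit laws. Cross-validation attains the optimal rate for the smoothness in every dimension, and for the range from dimension five on, where its accuracy improves with $d$.

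The theory assumes a centered, isotropic Gaussian field observed without noise. It does not cover clustered designs or nonconvex domains. The matrix $V_n$ depends on the design and is not claimed to converge, and we report no simulations. Corollary 3.1 concerns random Matérn data, so it leaves open the sharp form of Karvonen's bound for a fixed deterministic function.

## References

Anderes, E. (2010). On the consistent separation of scale and variance for Gaussian random fields. *Ann. Statist.*, 38:870–893.

Bachoc, F. (2014). Asymptotic analysis of the role of spatial sampling for covariance parameter estimation of Gaussian processes. *J. Multivariate Anal.*, 125:1–35.

Bachoc, F., Lagnoux, A., and Nguyen, T. M. N. (2017). Cross-validation estimation of covariance parameters under fixed-domain asymptotics. *J. Multivariate Anal.*, 160:42–67.

Bolin, D. and Kirchner, K. (2023). Equivalence of measures and asymptotically optimal linear prediction for Gaussian random fields with fractional-order covariance operators. *Bernoulli*, 29:1476–1504.

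Chacón, J. E., García-Portugués, E., and Meilán-Vila, A. (2026). Blessing of dimensionality in cross-validated bandwidth selection on the sphere. arXiv:2601.20442.

Chen, Y., Owhadi, H., and Stuart, A. M. (2021). Consistency of empirical Bayes and kernel flow for hierarchical parameter estimation. *Math. Comp.*, 90:2527–2578.

Dubrule, O. (1983). Cross validation of kriging in a unique neighborhood. *Math. Geol.*, 15:687–699.

Godambe, V. P. (1960). An optimum property of regular maximum likelihood estimation. *Ann. Math. Statist.*, 31:1208–1211.

Hall, P. and Marron, J. S. (1987). Extent to which least-squares cross-validation minimises integrated square error in nonparametric density estimation. *Probab. Theory Related Fields*, 74:567–581.

Ingham, A. E. (1936). Some trigonometrical inequalities with applications to the theory of series. *Math. Z.*, 41:367–379.

Karvonen, T. (2023). Asymptotic bounds for smoothness parameter estimates in Gaussian process interpolation. *SIAM/ASA J. Uncertain. Quantif.*, 11:1225–1257.

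Korte-Stapff, M., Karvonen, T., and Moulines, E. (2025). Smoothness estimation for Whittle–Matérn processes on closed Riemannian manifolds. arXiv:2401.00510.

Loh, W.-L., Sun, S., and Wen, J. (2021). On fixed-domain asymptotics, parameter estimation and isotropic Gaussian random fields with Matérn covariance functions. *Ann. Statist.*, 49:3127–3152.

Narcowich, F. J., Ward, J. D., and Wendland, H. (2005). Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. *Math. Comp.*, 74:743–763.

Naslidnyk, M., Kanagawa, M., Karvonen, T., and Mahsereci, M. (2023). Comparing scale parameter estimators for Gaussian process interpolation with the Brownian motion prior. arXiv:2307.07466.

Petit, S. J. (2025). An asymptotic study of the joint maximum likelihood estimation of the regularity and the amplitude parameters of a periodized Matérn model. *Electron. J. Stat.*, 19.

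Pillai, N. S. (2026). Microergodicity implies orthogonality of Matérn fields on bounded domains in $\mathbb R^4$. arXiv:2603.23959.

Qaqish, A., Banerjee, S., and Li, D. (2026). Sharp asymptotic theory of maximum likelihood estimation for Gaussian processes with a Matérn kernel. arXiv:2611.29841.

Rasmussen, C. E. and Williams, C. K. I. (2006). *Gaussian Processes for Machine Learning*. MIT Press.

Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.*, 18, no. 82.

Savaré, G. (1998). Regularity results for elliptic equations in Lipschitz domains. *J. Funct. Anal.*, 152:176–201.

Scott, D. W. and Terrell, G. R. (1987). Biased and unbiased cross-validation in density estimation. *J. Amer. Statist. Assoc.*, 82:1131–1146.

Simas, A. B. and Wallin, J. (2026). Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.

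Stein, M. L. (1990). A comparison of generalized cross validation and modified maximum likelihood for estimating the parameters of a stochastic process. *Ann. Statist.*, 18:1139–1157.

Stein, M. L. (1999). *Interpolation of Spatial Data*. Springer.

Wendland, H. (2005). *Scattered Data Approximation*. Cambridge University Press.

Zhang, H. (2004). Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *J. Amer. Statist. Assoc.*, 99:250–261.

# Supplementary material

Section A proves the results of the paper. It relies on the deterministic estimates of Section B, which are independent of it. We use the notation
$$B[g]:=K^{-1/2}G[gf]K^{-1/2},\qquad \psi(w):=\min\{(\delta+|w|)^{1/4},|w|^{-2s}\}.$$

## A Proofs of the main results

We use the standard inequalities $\sigma_{i+j-1}(X+X')\le\sigma_i(X)+\sigma_j(X')$ and $\sigma_{i+j-1}(XX')\le\sigma_i(X)\sigma_j(X')$. We also use the Hanson–Wright inequality (Rudelson and Vershynin, 2013): for symmetric $X$ and $x>0$, with probability at least $1-2e^{-x}$,
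$$|\xi^\top X\xi-\operatorname{tr}X|\le C(\|X\|_F\sqrt x+\|X\|x).\tag{5}$$

**Proof of Theorem 2.1.** Put $\varrho:=|\eta-\eta_0|$. Along the segment from $\eta_0$ to $\eta$, parametrized by $[0,1]$, the derivative of $\log f$ is
$$g=-(\nu-\nu_0)\log q-s(\kappa-\kappa_0)/q,$$
where $q$ and $s$ are evaluated at the current point.

*Step 1: the diagonal.* The derivative of $K^{-1}$ is $-K^{-1/2}B[g]K^{-1/2}$, and $\pm B[g]\le B[|g|]$. By Corollary B.1, the absolute values of its diagonal entries sum to at most $Cn\int|g|\psi$. Now $\int|\log q|\psi\le C$, and $\int\psi/q\le C$ if $d\ge2$. If $d=1$, then $|\kappa-\kappa_0|\int\psi/q\le C\delta^2\delta^{-3/4}\le C/n$. Hence
$$\sum_i|D_i^{-1}-D_{0i}^{-1}|\le Cn(\varrho+1/n).$$
Markov's inequality and (1) give (a). Let $\mathcal I$ be the set of indices in (a), and assume from now on that $\varrho\ge1/n$.

*Step 2: two scales.* Let $\mathcal S_r\subset\mathbb R^{\mathcal I}$ be the subspace of Lemma B.3. Integrating along the segment and using that lemma, for nonzero $v\in\mathcal S_r$ we have
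$$\log\frac{v^\top Kv}{v^\top K_0v}=(\nu-\nu_0)X_1-(\kappa-\kappa_0)X_2,$$
where $|X_1-2\log(1/r)|\le C_1$ and $C_1^{-1}\le r^2X_2\le C_1$. The constant $C_1$ does not depend on $r$.

Let $\Lambda$ be a constant to be fixed below. Choose $r_1\le1$ with $2\log(1/r_1)-C_1\ge3\Lambda$, and put $\epsilon:=\min(1,\Lambda r_1^2/C_1)$. Then choose $r_2\le1$ with
$$r_2^{-2}/C_1-\{2\log(1/r_2)+C_1\}/\epsilon\ge\Lambda(1+1/\epsilon).$$
Take $r=r_1$ if $|\kappa-\kappa_0|\le\epsilon|\nu-\nu_0|$, and $r=r_2$ otherwise. In both cases the logarithm has a constant sign on $\mathcal S_r\setminus\{0\}$, and its absolute value is at least $\Lambda\varrho$.

Label the pairs $(K,D)$ and $(K_0,D_0)$ as $(K',D')$ and $(K'',D'')$, so that $K'$ has the smaller quadratic form on $\mathcal S_r$. Let $s'$ be the exponent of $K'$. By Lemma B.3,
$$v^\top(K''-K')v\ge\Lambda\varrho\,v^\top K'v\ge c\Lambda\varrho\,r^{-2s'}|v|^2,\qquad v\in\mathcal S_r.$$

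*Step 3: removing the diagonal.* Let $N:=D''^{-1}K''-D'^{-1}K'$, so that
$$D''N=(K''-K')-(D''D'^{-1}-I)K'.$$
Put $j:=\lfloor c_1nr^d/2\rfloor$, with $c_1$ from Lemma B.3, and restrict both terms to $\mathcal I\times\mathcal I$. By Step 2, the first term has $\sigma_{2j}\ge c\Lambda\varrho r^{-2s'}$. By (a) and Lemma B.2(c), the second has
$$\sigma_j\le C\varrho(n/j)^{2s'/d}\le C'\varrho r^{-2s'}.$$
Neither $c$ nor $C'$ depends on $r$ or $\Lambda$. Fixing $\Lambda:=(C'+1)/c$ gives $\sigma_j(D''N)\ge\varrho$. Therefore $\sigma_j(N)\ge c\varrho$.

*Step 4.* Direct multiplication shows that $\pm N=D_0^{-1}K_0^{1/2}\Delta D^{-1}K$. With $i:=\lfloor j/3\rfloor\ge cn$, we obtain
$$c\varrho\le\sigma_{3i}(N)\le C\sigma_i(K_0)^{1/2}\sigma_i(\Delta)\sigma_i(K)\le C\sigma_i(\Delta),$$
where the last step uses Lemma B.2(c). This proves (b). ∎

**Proof of Lemma 3.1.** Fix $\theta\in\Theta'$. The entries of $\Gamma$ lie in $[c,C]$, so $P$ is of the same order as $\|\Gamma-\Gamma_0\|_F^2$. Let $\Pi$ be the orthogonal projection onto the first $k$ right singular vectors of $Y$, and put $Y':=Y(I-\Pi)$. Then $\|Y'\|\le m$ and $|Y^\top\xi|\ge|Y'^\top\xi|$.

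Write $Y=\bar Y+E$, with $\bar Y:=R_0\Gamma^{-1/2}$ and $E:=\Delta\Gamma^{-1/2}$. By (1) and (2), we have $\|\bar Y\|\le C$, $\|\bar Y^\top E\|\le C$ and $\operatorname{tr}(\bar Y^\top E)=0$. Consequently,
$$\begin{aligned}\|Y'\|_F^2&=\|\bar Y\|_F^2-\|\bar Y\Pi\|_F^2+\|E(I-\Pi)\|_F^2-2\operatorname{tr}(\Pi\bar Y^\top E)\\&\ge\|\bar Y\|_F^2+\|E(I-\Pi)\|_F^2-Ck.\end{aligned}$$
Put $T^2:=\|E(I-\Pi)\|_F^2+P$. The variable $|Y'^\top\xi|^2+\log\det\Gamma-F(\theta_0)$ therefore has mean at least $T^2-Ck$.

The matrix of its quadratic part is $X:=Y'Y'^\top-Y_0Y_0^\top$. Since
$$Y'-Y_0=E(I-\Pi)-\bar Y\Pi+(\bar Y-Y_0),$$
we have $\|X\|_F\le Cm(T+\sqrt k)$ and $\|X\|\le Cm^2$. By (5), with probability at least $1-2e^{-x}$,
$$F(\theta)-F(\theta_0)\ge T^2/2-C(k+m^2x).$$

We next bound $T$ from below. As $E\Pi$ has rank at most $k$, Theorem 2.1(b) gives
$$\|E(I-\Pi)\|_F^2\ge\sum_{j>k}\sigma_j(E)^2\ge cn|\eta-\eta_0|^2-C/n.$$
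For LP, Theorem 2.1(a) also gives $P\ge cn(|b|-C|\eta-\eta_0|-C/n)_+^2$. Hence
$$T^2\ge cn|\theta-\theta_0|^2-C/n.\tag{6}$$
For $k=0$ we have $T^2=M(\theta)$.

Finally, $\|K_0\|$ and the norms of the first derivatives of $K$ are at most $n^C$. By (1), $F$ is thus Lipschitz with constant $n^C$ on the event $|\xi|^2\le2n$, whose complement has exponentially small probability. Apply the pointwise bound, with $x$ a large multiple of $\log n$, on a net of $\Theta'$ with polynomially small mesh. A union bound completes the proof. ∎

**Proof of Theorem 3.1.** All the statements below hold with probability at least $1-Cn^{-2}$. By (1) and Lemma B.2(c), $\sigma_{k+1}(Y)\le C(n/k)^{s_0/d}$ when $b$ is bounded. Take $k:=\lceil n^{1-\gamma_0}\rceil$ with $\gamma_0:=d/(d+2s_0)$. Lemma 3.1 gives
$$F(\theta)-F(\theta_0)\ge cn|\theta-\theta_0|^2-Cn^{1-\gamma_0}\log n.\tag{7}$$
For LS this holds on the whole parameter set.

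By (5), $|R_0^\top\xi|^2$ lies between $cn$ and $Cn$. So (7) for LS yields $\inf_\eta|R^\top\xi|^2\ge cn$. For LP it follows that
$$F(\theta)\ge n(ce^{-b}+b-C)\qquad\text{for all }\theta,\tag{8}$$
whereas $F(\theta_0)\le Cn$. Thus $|\hat b|\le C$, and (7) applies to the LP minimizer as well. For both criteria we conclude that $|\hat\nu-\nu_0|\le1/\log n$.

On the box so defined, Lemma B.2(d) gives $\|K_0^{1/2}K^{-1/2}\|\le C$, and so $\|Y\|\le C$. Lemma 3.1 with $k=0$ now proves the stated bound. The almost sure statements follow from the Borel–Cantelli lemma and the relation $\hat a-a_0=n^{2/d}(\hat\kappa-\kappa_0)$. ∎

**Proof of Corollary 3.1.** Enlarge $[a_-,a_+]$ so that it contains the values of $a(\cdot)$. At $\nu=\nu_0$, both $b$ and $\|Y\|$ are bounded, so $F\le Cn$ on the event $|\xi|^2\le2n$. By (8) and the Borel–Cantelli lemma, the value of $b$ at $\tilde\nu$ is almost surely bounded. This value is $O(1)-(2/d)(\tilde\nu-\nu_0)\log n$. ∎

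**Proof of Lemma 3.2.** By Lemma B.5, the matrices $R$, $\Gamma$ and $A$ are regular on $\mathcal U$. Let a dot denote the derivative at $0$ in the direction $u$. Taylor's formula gives
$$\|\Delta-\dot R\|_F+\|\Gamma-\Gamma_0-\dot\Gamma\|_F\le Cn^{-\gamma}\log n.$$
Also $\|\dot R\|_F+\|\dot\Gamma\|_F\le C\sqrt{\log n}$ and $\|\Gamma-\Gamma_0\|\le Cn^{-\gamma}\sqrt{\log n}$. Since $\phi(t)=\frac12(t-1)^2\{1+O(|t-1|)\}$, it follows that, uniformly on $\mathcal U$,
$$M=\|\dot R\Gamma_0^{-1/2}\|_F^2+\tfrac12\|\Gamma_0^{-1}\dot\Gamma\|_F^2+o(1)=\bar u^\top H\bar u+o(1).\tag{9}$$
For $d\le3$, the last equality uses that derivatives in $u_a$ have Frobenius norm $O(n^{-\gamma})$.

The box $\mathcal U$ has dimension at most three, and its sides are bounded below. Applying the fundamental theorem of calculus in each variable, any smooth $\varphi$ satisfies
$$\sup_{\mathcal U}|\varphi|\le C\sum_{|\alpha|\le3}\int_{\mathcal U}|\partial^\alpha\varphi|.$$
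Apply this to the second derivatives of $U$, and use $\mathbb E|\partial^\alpha U|\le\sqrt2\|\partial^\alpha A\|_F$. Their supremum over $\mathcal U$ is then $O_{\mathbb P}(n^{-\gamma}\log^{3/2}n)$. Therefore
$$U(\theta)-U(\theta_0)=u^\top\nabla U(\theta_0)+o_{\mathbb P}(1)$$
uniformly on $\mathcal U$. For $d\le3$, the derivative in $u_a$ is $O_{\mathbb P}(n^{-\gamma})$. The active part of $\nabla U(\theta_0)$ is $-2S$, because $\nabla M(\theta_0)=0$. Combining this with (3) and (9) proves the lemma. ∎

**Proof of Lemma 3.3.** The upper bounds follow from (4) and regularity. For vectors $u$ of small fixed length with only active coordinates, $n|\theta-\theta_0|^2=|u|^2$. So (6) and (9) give $H\ge cI$.

For $J$ we use a truncated form of the information inequality of Godambe (1960). Let $u$ be an active unit vector, with dots as above. Put $g:=\dot b+\dot f/f$, where $\dot b=0$ for LS, and evaluate $B[\cdot]$ at $\eta_0$. Differentiating $R$ and $Y$ gives
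$$B[g]R_0=R_0(\dot bI+D_0^{-1}\dot D)-\dot R,\qquad \dot Y=(\dot R-\tfrac12R_0\Gamma_0^{-1}\dot\Gamma)\Gamma_0^{-1/2}.$$
Corresponding columns of $\dot R$ and $R_0$ are orthogonal, and the columns of $R_0$ have squared norms $D_{0i}$. For LP, $\dot bI+D_0^{-1}\dot D=\Gamma_0^{-1}\dot\Gamma$, and for LS, $\dot\Gamma=0$. In both cases,
$$\langle\dot Y,B[g]Y_0\rangle=-u^\top Hu.$$

We have $|g|\le Cn^{-1/2}(1+|\log q|+1_{\{d\ge4\}}/q)$. For $\epsilon\in(0,1)$, split $g=g'+g''$ with $g'':=g1_{\{|w|\le\epsilon\}}$. Corollary B.1 gives
$$\|B[g']\|_F\le C_\epsilon,\qquad\|B[g'']Y_0\|_F\le C\epsilon^{1/8}.$$
Moreover, $\|\dot Y\|_F\le C$ and $2\langle\dot Y,B[g']Y_0\rangle=\langle\dot A,B[g']\rangle$. Hence
$$c\le u^\top Hu\le C_\epsilon\|\dot A\|_F+C\epsilon^{1/8}.$$
Taking $\epsilon$ small and fixed yields $u^\top Ju=\frac12\|\dot A\|_F^2\ge c$.

Finally, $u^\top S$ is a weighted sum of independent centered $\chi^2_1$ variables. Its weights are at most $\|\dot A\|\le Cn^{-\gamma}$, uniformly in $u$, and its variance is bounded below. Lyapunov's theorem and the Cramér–Wold device give the normal limit. ∎

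**Proof of Theorem 3.2.** The assertions about $V_n$ and $\zeta$ follow from Lemma 3.3. Let $\mathcal Q(\bar u):=\bar u^\top H\bar u-2S^\top\bar u$. Let $u^*$ minimize $\mathcal Q$, without constraints if $d\ne4$, and subject to $a_0+u_a\in[a_-,a_+]$ if $d=4$.

Since $\mathcal Q(u^*)\le0$, we have $u^*=O_{\mathbb P}(1)$. So $u^*$, completed by $u_a=0$ when $d\le3$, belongs to $\mathcal U$ with probability tending to one. Let $u^\dagger$ be the active part of $\hat u$. Convexity and Lemma 3.2 give
$$c|u^\dagger-u^*|^2\le\mathcal Q(u^\dagger)-\mathcal Q(u^*)\le o_{\mathbb P}(1).$$

If $d\ne4$, then $u^*=\zeta$, which proves (a). If $d=4$, minimizing $\mathcal Q$ over the other coordinates leaves a parabola in $u_a$ with its vertex at $\zeta_a$. Hence $u_a^*$ is the point of $[a_--a_0,a_+-a_0]$ nearest to $\zeta_a$. As $\zeta_a$ is asymptotically normal with variance in $[c,C]$, part (b) follows. ∎

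**Proof of Corollary 3.2.** For LS the amplitude cancels from $V_n$, so we set $b=0$. Under the parameter $\theta$, the covariance of $\xi$ is $\Sigma:=e^bK_0^{-1/2}KK_0^{-1/2}$. With $\theta$ as the true value, (4) becomes
$$H_{jk}(\theta)=\operatorname{tr}(\Gamma^{-1}\partial_jR^\top\Sigma\,\partial_kR)+\tfrac12\operatorname{tr}(\Gamma^{-2}\partial_j\Gamma\,\partial_k\Gamma),\qquad J_{jk}(\theta)=\tfrac12\operatorname{tr}(\partial_jA\,\Sigma\,\partial_kA\,\Sigma),$$
with all matrices evaluated at $\theta$.

By Lemma B.2(d) and (14) below, $\|\Sigma\|\le C$ on $\mathcal U$, and the first derivatives of $\Sigma$ have Frobenius norm at most $C\sqrt{\log n}$. So $\|\Sigma-I\|_F\le C\log n$. By regularity, replacing $\Sigma$ by $I$ changes these traces by $O(n^{-\gamma}\log n)$, and so does then replacing $\theta$ by $\theta_0$. Since $H\ge cI$, the result follows. ∎

**Proof of Proposition 3.1.** Move $u_\nu$ from $0$ to a constant $\epsilon$, keeping $b=0$ and $a=a_0$. For the second statement, move $u_a$ instead, keeping $b=0$ and $\nu=\nu_0$. The Fisher information along the path is $\frac12\|B[g]\|_F^2$, where $g$ is the derivative of $\log f$. In both cases it is bounded, by (14).

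The Hellinger distance between the laws of $z$ at the endpoints is therefore at most $C\epsilon$. For small $\epsilon$, their total variation distance is at most $1/2$. Any estimator of the moving coordinate then errs by at least $\epsilon/2$, with probability at least $1/4$, under one of the two laws. ∎

## B Auxiliary results

For a finite measure $\mu$, write $\hat\mu(w):=\int e^{\mathrm iw^\top y}\mu(dy)$, let $|\mu|_1$ be its total variation, and put $\|\mu\|_f^2:=\int|\hat\mu|^2f$. A vector $v\in\mathbb R^n$ is identified with the measure having mass $v_j$ at $y_j$, so that $v^\top Kv=\|v\|_f^2$.

Fix an integer $p\ge\nu_++d/2+1$, and let $t$ range over $[d/2+\nu_-/2,\,p]$. Call a measure *moment-free* if it annihilates all polynomials of degree less than $p$.

We use local polynomial reproduction (Wendland, 2005, Theorem 3.14). Let a compact set satisfy an interior cone condition, as $\Omega$ does. If a finite subset has small enough fill distance $h$, then evaluation of polynomials of degree less than $p$ at any point of the set is a linear combination of evaluations at points of the subset within distance $Ch$. The absolute values of the coefficients sum to at most $C$.

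Deleting one site leaves the fill distance below $4C_0\delta$, because two points of $\Omega$ at distance $3C_0\delta$ have different nearest sites. Passing from point masses to their closed absolutely convex hull, we obtain the following property.

**(P)** For each real measure $\mu$ on the intersection of $\Omega/\delta$ with a unit cube, there is a vector $v$, supported within distance $C$ of that cube, such that $|v|_1\le C|\mu|_1$ and $\mu-v$ is moment-free. One prescribed site can be excluded from the support of $v$.

The first two lemmas contain versions of the large sieve, of the inequality of Ingham (1936), and of the sampling inequality of Narcowich et al. (2005). We prove them because uniformity in the parameters is needed.

**Lemma B.1.** *Let $L\ge1$, and let $\mu=\sum_{k\in\mathbb Z^d}\mu_k$ be a finite sum of complex measures, with $\mu_k$ supported within distance $CL$ of $Lk$. Put $W:=\sum_k|\mu_k|_1^2$. Then $\int_Q|\hat\mu|^2\le CL^{-d}W$ for every cube $Q$ of side $2\pi/L$. If all the $\mu_k$ are moment-free, then also*
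$$\int|\hat\mu|^2|w|^{-2t}\,dw\le CL^{2t-d}W.$$

*Proof.* By scaling, take $L=1$. With $m_{k,\alpha}:=\int(y-k)^\alpha\mu_k(dy)$, we have
$$\hat\mu(w)=\sum_\alpha\frac{(\mathrm iw)^\alpha}{\alpha!}\sum_km_{k,\alpha}e^{\mathrm iw^\top k},\qquad|m_{k,\alpha}|\le C^{|\alpha|}|\mu_k|_1.$$
Parseval's identity and the triangle inequality bound the norm of $\hat\mu$ in $L^2([-\pi,\pi]^d)$ by $C\sqrt W$. Modulating $\mu$ gives the bound on every translate of this cube.

In the moment-free case only the terms with $|\alpha|\ge p$ occur, so the same bound holds for $|w|^{-p}\hat\mu$ on the central cube. Summing over the other cubes, with $2t>d$, proves the second claim. ∎

**Lemma B.2.** *Uniformly in $\eta$ and $t$:*

*(a) $\int_Q|\hat v|^2\le C|v|^2$ for every unit cube $Q$, and $c|v|^2\le\int_{|w|\ge1}|\hat v|^2q^{-t}\le C|v|^2$.*

*(b) $\|K^{-1}\|\le C$ and $c\le D_i\le C$.*

*(c) $\sigma_j(K)\le C(n/j)^{2s/d}$ for $1\le j\le n$.*

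*(d) $cK_0\le K\le CK_0$ if $|\nu-\nu_0|\le1/\log n$.*

*(e) For each real $\mu\in L^2$ supported in $\Omega/\delta$, there is $v\in\mathbb R^n$ with $\|\mu-v\|_f\le C\|\mu\|_{L^2}$.*

*Proof.* (a) A unit cube contains at most $C$ of the $y_j$, so Lemma B.1 gives both upper bounds. Let $\chi$ be smooth, with unit $L^2$ norm and support in the open ball of radius $c_0/2$. Its translates to the $y_j$ have disjoint supports. Hence, for every $w_0$,
$$\int|\hat v(w_0+w)|^2|\hat\chi(w)|^2dw=(2\pi)^d|v|^2.$$
By the upper bound, the region $|w|>C_1$ contributes at most half of this if $C_1$ is large. Taking $|w_0|=C_1+1$ gives the lower bound.

(b) Part (a) gives $K\ge cI$, and so $D_i\ge c$. Next, $D_i=\min\{\|v\|_f^2:v_i=1\}$. Apply (P) to the unit mass at $y_i$, excluding that site. Lemma B.1 then gives $D_i\le C$.

(c) For $1\le L\le1/\delta$, let $\mathcal M_L$ consist of the vectors whose restriction to each cube of a grid of side $L$ is moment-free. Its codimension is at most $Cn/L^d$. Each cube contains at most $CL^d$ sites, so $W\le CL^d|v|^2$, and Lemma B.1 gives
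$$\int|\hat v|^2q^{-t}\le CL^{2t}|v|^2,\qquad v\in\mathcal M_L.\tag{10}$$
For $j$ larger than a constant, apply the min–max principle with $L$ of order $(n/j)^{1/d}$. For the remaining $j$, use $\|K\|\le C\delta^{-2s}$, which follows from (a).

(d) On $|w|\le1$ we have $c\delta^2\le q\le C$, and $q/q_0$ lies in $[c,C]$. Hence $f/f_0$ lies in $[c,C]$ there. On $|w|\ge1$ use (a).

(e) Apply (P) to the restriction of $\mu$ to each cube of the unit grid. Then apply Lemma B.1, in which $W\le C\|\mu\|_{L^2}^2$. ∎

**Lemma B.3.** *Let $r\in(0,1]$, $n\ge n_0(r)$ and $|\mathcal I|\ge n/2$. There is a subspace $\mathcal S_r\subset\mathbb R^{\mathcal I}$ of dimension at least $c_1nr^d$ on which, for all $\kappa$ and $t$,*
$$cr^{-2t}|v|^2\le\int|\hat v|^2q^{-t}\le Cr^{-2t}|v|^2.$$
*If $v\in\mathcal S_r$ is nonzero and $\mathsf E$ denotes the mean under the density proportional to $|\hat v|^2f$, then*
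$$c\le r^2\,\mathsf E(1/q)\le C,\qquad|\mathsf E\log q-2\log r|\le C.$$
*The constants $c_1,c,C$ do not depend on $r$.*

*Proof.* Let $\Phi$ be the $\mathcal I\times\mathcal I$ block of $G[1_{\{|w|\le r\}}]$. Then $0\le\Phi\le CI$ by Lemma B.2(a), and $\operatorname{tr}\Phi\le Cnr^d$. Also $\Phi_{ij}\ge cr^d$ whenever $|y_i-y_j|\le1/r$.

Partition $\Omega/\delta$ into at most $Cnr^d$ cells of diameter at most $1/r$. By the Cauchy–Schwarz inequality, at least $cn/r^d$ ordered pairs of indices in $\mathcal I$ share a cell. So $\|\Phi\|_F^2\ge cnr^d$. For any $\lambda>0$,
$$\|\Phi\|_F^2\le\lambda\operatorname{tr}\Phi+C\,\#\{j:\sigma_j(\Phi)>\lambda\}.$$
With $\lambda$ a small constant, at least $2c_1nr^d$ eigenvalues therefore exceed $\lambda$.

Let $\mathcal S_r$ be the intersection of the span of their eigenvectors with $\mathcal M_L$. Here $L:=C_2/r$, with $C_2$ so large that $\mathcal M_L$ has codimension at most $c_1nr^d$. The upper bound is (10). The lower bound holds because $q\le2r^2$ on $|w|\le r$ once $n\ge n_0(r)$.

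Taking $t=s$, $s+1$ and $s-\epsilon$, with $\epsilon:=\nu_-/2$, shows that $\mathsf E(1/q)$ is of order $r^{-2}$ and that $\mathsf Eq^\epsilon\le Cr^{2\epsilon}$. Jensen's inequality gives
$$-\log\mathsf E(1/q)\le\mathsf E\log q\le\epsilon^{-1}\log\mathsf Eq^\epsilon,$$
which completes the proof. ∎

The next proof compares a minimizer with a shrunk and smoothed copy of itself. This is a discrete version of the domain variations used by Savaré (1998) for elliptic boundary problems.

**Lemma B.4.** *Let $e_w:=(e^{\mathrm iw^\top y_j})_{j\le n}$. Uniformly in $\eta$ and $w$,*
$$f(w)\,e_w^*K^{-1}e_w\le Cn\min(1,|w|^{-2s}),\qquad f(w)\,|K^{-1}e_w|^2\le Cn\,\psi(w).$$

*Proof.* Let $\mu$ be supported in $\Omega/\delta$. Multiplying $\mu$ by a smooth cutoff equal to one on that set gives $\hat\mu=\hat\mu*\delta^{-d}\Psi(\cdot/\delta)$, for a fixed Schwartz function $\Psi$. Since $\kappa\ge a_-\delta^2$, we have $q(w')\le Cq(w)(1+|w-w'|/\delta)^2$. The Cauchy–Schwarz inequality therefore yields
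$$|\hat\mu(w)|^2+\delta^2|\nabla\hat\mu(w)|^2\le Cn\|\mu\|_f^2/f(w).\tag{11}$$

Fix $w$ and put $\mathcal E:=n/f(w)$. Let $\ell(\mu)$ be the real or the imaginary part of $\hat\mu(w)$, and let $e$ be the same part of $e_w$. It suffices to prove both bounds with $e$ in place of $e_w$. By (11),
$$e^\top K^{-1}e=\sup_{v\ne0}\ell(v)^2/\|v\|_f^2\le C\mathcal E.$$
Also $e^\top K^{-1}e\le Cn$, by Lemma B.2(b). This proves the first bound. It implies the second when $r:=\delta+|w|\ge1/4$, because $K^{-2}\le CK^{-1}$.

Suppose now that $r<1/4$. The vector $v:=K^{-1}e$ minimizes
$$\mathcal J(\mu):=\|\mu\|_f^2-2\ell(\mu)$$
over $\mathbb R^n$, and $\|v\|_f^2\le C\mathcal E$. Put $h:=r^{-1/2}$ and $\lambda:=1-h\delta\ge1/2$. Let $\chi$ be a smooth probability density supported in $\Omega$, and define
$$\mu(y):=\sum_jv_jh^{-d}\chi\{(y-\lambda y_j)/h\},\qquad\text{so that}\qquad\hat\mu(w')=\hat v(\lambda w')\hat\chi(hw').$$
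By the convexity of $\Omega$, the function $\mu$ is supported in $\Omega/\delta$. We need three estimates for it.

First, $f$ is radially decreasing, $|\hat\chi|\le1$, and $\sup_{|w'|\ge1}|\hat\chi(w')|<1$. A change of variables and Lemma B.2(a) give
$$\|\mu\|_f^2\le\lambda^{-d}\Big(\|v\|_f^2-c\int_{|w'|\ge1}|\hat v|^2f\Big)\le\|v\|_f^2-c|v|^2+Ch\delta\,\mathcal E.$$

Second, apply (11) to $v$ on the segment from $\lambda w$ to $w$, and use $|1-\hat\chi(hw)|\le Ch|w|$. This gives
$$|\ell(\mu)-\ell(v)|\le Ch|w|\,\mathcal E.$$

Third, $\kappa\le Ch^{-2}$, and so
$$\|\mu\|_{L^2}^2\le C\|v\|_f^2\sup_{w'}|\hat\chi(hw'/\lambda)|^2q(w')^s\le Ch^{-2s}\mathcal E.$$

By Lemma B.2(e), there is $v'\in\mathbb R^n$ with $\|\mu-v'\|_f\le Ch^{-s}\sqrt{\mathcal E}$. Since $\|\mu\|_f^2\le C\mathcal E$, inequality (11) gives $\mathcal J(v')\le\mathcal J(\mu)+Ch^{-s}\mathcal E$. Combining these estimates,
$$\mathcal J(v)\le\mathcal J(v')\le\mathcal J(v)-c|v|^2+C(hr+h^{-s})\mathcal E.$$
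Finally, $hr+h^{-s}\le2r^{1/4}$, because $s>1/2$. Hence $|v|^2\le Cr^{1/4}\mathcal E$, as required. ∎

**Corollary B.1.** *For even real $g$, we have $\|B[g]\|\le\sup|g|$ and*
$$\|B[g]\|_F^2\le Cn\int g^2\min(1,|w|^{-2s})\,dw,$$
$$\operatorname{tr}(K^{-1/2}B[|g|]K^{-1/2})\le Cn\int|g|\psi,\qquad\|B[g]K^{-1/2}\|_F^2\le Cn\int g^2\psi.$$

*Proof.* The map $v\mapsto\widehat{K^{-1/2}v}$ is an isometry into $L^2(f)$, and $B[g]$ is the compression of multiplication by $g$. Hence $\|B[g]\|\le\sup|g|$ and $B[g]^2\le B[g^2]$. Moreover,
$$\operatorname{tr}B[g]=\int gf\,e_w^*K^{-1}e_w\,dw,\qquad\operatorname{tr}(K^{-1/2}B[g]K^{-1/2})=\int gf\,|K^{-1}e_w|^2\,dw.$$
Now apply Lemma B.4. ∎

Call a matrix function $X(u)$ on $\mathcal U$ *regular* if, for some $\gamma>0$ and uniformly on $\mathcal U$:

- $\|X\|\le C$;
- its first derivatives satisfy $\|\partial X\|_F\le C$ and $\|\partial X\|\le Cn^{-\gamma}$;
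- its derivatives of orders two to five, and also its first derivative in $u_a$ when $d\le3$, have Frobenius norm at most $Cn^{-\gamma}$.

**Lemma B.5.** *The matrices $R$, $\Gamma$, $Y$ and $A$ are regular.*

*Proof.* Put $\epsilon_n:=\min(n^{-1/2},\delta^2)$, so that $\kappa-\kappa_0=\epsilon_nu_a$. For $1\le i+j\le5$, let $g$ be the derivative of $f$ of order $i$ in $u_\nu$ and order $j$ in $u_a$, divided by $f$. Then
$$|g|\le Cn^{-i/2}(1+|\log q|)^i(\epsilon_n/q)^j.\tag{12}$$
Write $B:=B[g]$. Bound $g$ by its supremum on $|w|\le1$. On $|w|\ge1$, absorb the logarithms into a small power of $q$ and use Lemma B.2(a). This gives
$$\|B\|\le C(n^{-1/2}\log n)^i(\epsilon_n/\delta^2)^j\le C.\tag{13}$$

The integral $\int q^{-2}\min(1,|w|^{-2s})\,dw$ is $O(1)$ for $d\ge5$, $O(\log n)$ for $d=4$, and $O(\delta^{d-4})$ for $d\le3$. Corollary B.1 and (12) therefore give
$$\|B\|_F^2\le C\ \text{ if } i\ge1\text{ or }d\ne4,\qquad\|B\|_F^2\le C\log n\ \text{ in all cases.}\tag{14}$$

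With the weight $\psi$, the corresponding integrals satisfy
$$n\epsilon_n^2\int q^{-2}\psi\le\begin{cases}C,&d\ge4,\\C\delta^{1/4},&d\le3,\end{cases}\qquad n\epsilon_n^4\int q^{-4}\psi\le\begin{cases}Cn^{-(d-4)/d},&d\ge5,\\C\delta^{1/4},&d\le4.\end{cases}$$
If $i\ge1$ and $i+j\ge2$, then (12) and the first of these bounds give $n\int g^2\psi\le Cn^{-1}\log^2n$. By Corollary B.1, we conclude that $\|BK^{-1/2}\|_F\le C$ in all cases, and that
$$\|BK^{-1/2}\|_F\le Cn^{-\gamma}\qquad\text{if }i+j\ge2,\text{ or if }d\le3\text{ and }j\ge1.\tag{15}$$

We claim that $\|BK^{-1/2}\|\le Cn^{-\gamma}$ in all cases. This follows from (13) or (15), unless $d=4$ and $(i,j)=(0,1)$. In that case, split $g$ at $|w|=\delta^{1/2}$. The outer part is bounded by $C\delta$. By Corollary B.1, the inner part contributes a squared Frobenius norm of at most
$$C\int_{|w|\le\delta^{1/2}}|w|^{-15/4}\,dw\le C\delta^{1/8}.$$
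This proves the claim.

For $\alpha\ne0$, the matrix $K^{1/2}\partial^\alpha K^{-1}$ is a sum of terms $\pm B_1\cdots B_lK^{-1/2}$, where each $B_k$ is of the above type and their orders add up to $|\alpha|$. Terms with $l=1$ have just been bounded. Terms with $l\ge2$ have Frobenius norm at most
$$C\|B_1\|_F\|B_lK^{-1/2}\|\le Cn^{-\gamma}\sqrt{\log n}.$$
By Lemma B.2(b) and (d), both $K^{-1/2}$ and $K_0^{1/2}K^{-1/2}$ are bounded on $\mathcal U$. Hence $K^{-1}$ and $K_0^{1/2}K^{-1}$ are regular, after decreasing $\gamma$.

Taking the diagonal increases neither norm, so $D^{-1}$ is regular. The matrix $e^bI$ is regular too. By the product and chain rules, regularity is preserved under transposes and products, and under real powers of diagonal matrices with entries in $[c,C]$. These operations produce $R$, $\Gamma$, $Y$ and $A$. ∎
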